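\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\del}{\partial}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\newcommand{\grad}{\nabla}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The critical exponent of Simons' cone]{Equivariant maximizers of the first $p$-Laplace eigenvalue and the critical exponent of Simons' cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $O(n)\times O(n)$-invariant hypersurfaces in $\R^{2n}$ which maximize the first Dirichlet eigenvalue of the $p$-Laplacian when the boundary is a given orbit.
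Ariturk proved that a maximizer exists if $p\ge 2n-1$.
We prove that a maximizer exists for every $1<p<\infty$, and that it is unique up to congruence.
Simons' cone is the maximizer for its boundary exactly when $p$ is at most a critical exponent $p_n$, which is characterized by a Hardy inequality.
We show that $p_n>1$ if and only if $n\ge4$, and we find the limit of $p_n/n$.
For the Laplacian, Simons' cone is the maximizer if and only if $n\ge 6$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns a spectral analogue of the Plateau problem, in which the boundary of a hypersurface is prescribed and the first Dirichlet eigenvalue of the $p$-Laplacian is to be made as large as possible.
The motivating example is Simons' cone
\[
	\Gamma=\Big\{(\mathbf x,\mathbf y)\in\R^n\times\R^n : |\mathbf x|=|\mathbf y|\le x_0\Big\}.
\]
By work of Simons \cite{Si} and of Bombieri, De Giorgi, and Giusti \cite{BDGG}, this cone minimizes area if and only if $n\ge4$.
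Ariturk \cite{Ar3} asked when it maximizes the first eigenvalue among hypersurfaces with the same boundary and the same symmetry.

Let $n\ge2$, and let $G=O(n)\times O(n)$ act on $\R^n\times\R^n$.
Let $\O$ be the product of two spheres centered at the origin, with radii $x_0\ge y_0>0$.
Denote by $\cS$ the set of compact $C^1$ immersed $G$-invariant hypersurfaces with boundary $\O$, taken up to reparametrization.
For $1<p<\infty$, and for $\Sigma$ in $\cS$ or $\Sigma=\Gamma$, put
\[
	\lambda_{1,p}(\Sigma)=\inf_f\frac{\int_\Sigma|\grad f|^p\,dV}{\int_\Sigma|f|^p\,dV},
\]
where $f$ runs over the nonzero Lipschitz functions which vanish on the boundary.
The main theorem of \cite{Ar3} states that if $p\ge 2n-1$, then $\lambda_{1,p}$ is maximized by a $C^1$ embedded hypersurface or by $\Gamma$.
Our first theorem removes the restriction on $p$, so that it covers the Laplacian, and it also determines the number of maximizers.

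\begin{Theorem}
\label{thmex}
Let $n\ge2$ and $1<p<\infty$.
If $x_0>y_0$, then exactly one hypersurface maximizes $\lambda_{1,p}$ in $\cS$.
If $x_0=y_0$, then one of the following holds.
\begin{enumerate}
\item[(a)] Every $\Sigma$ in $\cS$ satisfies $\lambda_{1,p}(\Sigma)<\lambda_{1,p}(\Gamma)$.
\item[(b)] Exactly two hypersurfaces maximize $\lambda_{1,p}$ in $\cS$. They are exchanged by $(\mathbf x,\mathbf y)\mapsto(\mathbf y,\mathbf x)$, and their eigenvalue is larger than $\lambda_{1,p}(\Gamma)$.
\end{enumerate}
When $x_0>y_0$, and in case \textup{(b)}, each maximizer is a $C^2$ embedded copy of $\S^{n-1}\times B^n$.
It is real analytic away from its boundary and the sphere $\S^{n-1}\times\{0\}$, and it is real analytic everywhere if $p=2$.
\end{Theorem}

It remains to decide between (a) and (b).
Ariturk \cite[Theorem 1.2]{Ar3} showed that the cone is not a maximizer if $p$ is large in terms of $n$, or if $p=2$ and $n\le5$.
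To our knowledge, it was not known to be a maximizer for any $n$ and $p$.
Let $j$ be the radius of the ball in $\R^{2n-1}$ whose first Dirichlet $p$-Laplace eigenvalue is one.
Let $\phi(\rho)$ be its positive radial eigenfunction, and define
\[
	A_\sigma(\rho)=\rho^{2n-2}\Big(\phi^p+(p-1)|\phi'|^p\Big).
\]
We call the pair $(n,p)$ \emph{stable} if
\begin{equation}
\label{hardy}
	\int_0^j A_\sigma\,\frac{|f'|^2}{\rho^2}\,d\rho\ \ge\ 2\int_0^jA_\sigma\,\frac{f^2}{\rho^4}\,d\rho
	\qquad\text{for all } f\in C_c^\infty(0,j).
\end{equation}
This inequality comes from the second variation of the eigenvalue at $\Gamma$.
The next theorem shows that it decides the global problem, and describes when it holds.

\begin{Theorem}
\label{thmcone}
Assume $x_0=y_0$.
For each $n\ge2$, there is a number $p_n$ in $[1,\infty)$ such that the following are equivalent: alternative \textup{(a)} holds; the pair $(n,p)$ is stable; $p\le p_n$.
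These numbers satisfy
\begin{equation}
\label{order}
	1=p_2=p_3<p_4<p_5<2\le p_6<p_7<\cdots
\end{equation}
The ratio $(p_n-1)/(n-1)$ is nondecreasing in $n$.
Its limit is $2/\beta_*$, where $\beta_*$ is the only point of $(0,\infty)$ at which the function
\begin{equation}
\label{betastar}
	\beta\mapsto\int_0^\infty\frac{dz}{1+(3+\beta)z+2z^2}-\frac{\log\beta}{\beta-1}
\end{equation}
changes sign.
\end{Theorem}

In particular, Simons' cone in $\R^{2n}$ maximizes the first eigenvalue of the Laplacian if and only if $2n\ge12$.
It maximizes $\lambda_{1,p}$ for some $p$ if and only if it minimizes area.
This fits with the result of Kawohl and Fridman \cite{KF} that the first eigenvalue of a domain tends to its Cheeger constant as $p\to1$.
Numerically, $2/\beta_*\approx0.58$.

The symmetry assumption cannot be dropped from either theorem.

\begin{Theorem}
\label{thmnosym}
For all $n\ge2$ and $1<p<\infty$, there are compact smooth embedded hypersurfaces with boundary $\O$ on which $\lambda_{1,p}$ is arbitrarily large.
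\end{Theorem}

Most earlier work on problems of this kind deals with $p=2$ and with hypersurfaces of revolution.
If the boundary is one round sphere, then the flat ball is optimal, by results of Abreu and Freitas \cite{AF} and of Colbois, Dryden, and El Soufi \cite{CDES}.
See \cite{Ar1} for the higher eigenvalues of the disc.
For two coaxial circles in $\R^3$, Ariturk \cite{Ar2} proved existence, derived the Euler--Lagrange equations, and used a shooting argument to prove uniqueness when the circles are close together.
He also remarked there that surfaces without symmetry can have a larger eigenvalue.
A connection with area minimizing catenoids is established in \cite{Ar4}.

The proof in \cite{Ar3} uses the direct method, together with inversions and projections of the profile curve which require $p\ge2n-1$.
We keep the reduction to curves and the conformal coordinates of that article, but we construct a field of extremals in the sense of Weierstrass.
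This is the strategy used for area in \cite{BDGG}.
There the leaves are dilates of one another.
In our problem they are not, and the main step is to show that they have no conjugate points before they reach the cone.
The field is converted into an eigenvalue bound by the Riccati substitution which underlies Picone's identity \cite{AH}.

Section 2 restates the first two theorems in terms of plane curves.
Sections 3 and 4 construct the extremals and exclude conjugate points.
Theorem \ref{thmex} is proved in Section 5, Theorem \ref{thmcone} in Sections 6 and 7, and Theorem \ref{thmnosym} in Section 8.

\section{Reformulation}

In this section we pass to the orbit space.
The functions $x=|\mathbf x|$ and $y=|\mathbf y|$ identify $\R^{2n}/G$ with the closed quarter plane $Q$.
Lengths and gradients in $Q$ always refer to the metric $dx^2+dy^2$.
Put
\[
	k=n-1,\qquad q=\frac p{p-1},\qquad F=(xy)^k.
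\]
Up to a constant factor, $F$ is the volume of an orbit.
For an interior point $P$ of $Q$, let $\cR(P)$ be the set of Lipschitz curves $\gamma:[0,L]\to Q$, parametrized by arc length $t$, such that $\gamma(0)\in\del Q$, $\gamma(t)\notin\del Q$ for $t>0$, and $\gamma(L)=P$.
The length $L$ depends on $\gamma$.
Define
\[
	\lambda_{1,p}(\gamma)=\inf\left\{\frac{\int_0^LF(\gamma)|f'|^p\,dt}{\int_0^LF(\gamma)|f|^p\,dt} : f\in W^{1,p}(0,L),\ f(L)=0,\ f\not\equiv0\right\}.
\]
As explained in \cite[Section 2]{Ar3}, a hypersurface $\Sigma$ in $\cS$ with nonzero eigenvalue is generated by a curve $\gamma$ in $\cR(x_0,y_0)$, and $\lambda_{1,p}(\Sigma)=\lambda_{1,p}(\gamma)$.
The eigenvalues agree because replacing a test function by its $L^p$ mean over each orbit does not increase the Rayleigh quotient.
If $P$ is on the diagonal $\{x=y\}$, let $\sigma$ be the segment from the origin to $P$.
It generates Simons' cone.

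Theorems \ref{thmex} and \ref{thmcone} therefore follow from the next three lemmas.

\begin{Lemma}
\label{exuniq}
Let $P=(x_0,y_0)$.
If $x_0>y_0$, then $\lambda_{1,p}$ has exactly one maximizer in $\cR(P)$.
If $x_0=y_0$, then either $\sigma$ is the only maximizer, or there are exactly two maximizers and they are mirror images of each other in the diagonal.
Every maximizer other than $\sigma$ generates a hypersurface in $\cS$ with the topology and regularity stated in Theorem \ref{thmex}.
\end{Lemma}

\begin{Lemma}
\label{criterion}
If $x_0=y_0$, then $\sigma$ is a maximizer if and only if $(n,p)$ is stable.
\end{Lemma}

\begin{Lemma}
\label{threshold}
There are numbers $p_n$ in $[1,\infty)$ such that $(n,p)$ is stable if and only if $p\le p_n$.
They satisfy \eqref{order}, and $(p_n-1)/(n-1)$ is nondecreasing with limit $2/\beta_*$.
\end{Lemma}

Dilating a curve by a factor $c$ multiplies its eigenvalue by $c^{-p}$.
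So it is enough to treat one point $P$ on each ray from the origin.
We will use the point at which the maximal eigenvalue is one.
Following \cite{Ar3}, we work in the coordinates
\[
	u=\tfrac12(x^2-y^2),\qquad v=xy.
\]
Write $r=\sqrt{u^2+v^2}$ and $\rho=\sqrt{x^2+y^2}=\sqrt{2r}$.
Then $Q$ is the half-plane $\{v\ge0\}$, the diagonal is $\{u=0\}$, and
\[
	F=v^k,\qquad dx^2+dy^2=\rho^{-2}(du^2+dv^2).
\]

\section{Critical curves}

In this section we construct a family of curves, one starting at each point $(u,v)=(a,0)$ with $a>0$.
For $w\ge0$, define
\[
	E(w)=1+(p-1)w^q,\qquad \mu(w)=1-\frac{wE'(w)}{E(w)}=\frac{1-w^q}{E(w)},\qquad\Theta(w)=\int_0^w\frac{dz}{E(z)}.
\]
Then $w\le E(w)$ and $\Theta(\infty)<\infty$, and $\mu$ decreases from $1$ to $1-q$.
We look for graphs $u=u(v)$ which solve
\begin{equation}
\label{ode}
	u'=-\tan\psi,\qquad
	\psi'=\frac{u+v\tan\psi}{2r^2}-\frac{k\mu(w)}v\tan\psi,\qquad
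	w'=\ell E(w)-\frac{kw}v.
\end{equation}
Here $\ell=1/(\rho\cos\psi)$, so that $dt=\ell\,dv$.
The third equation can be written as
\begin{equation}
\label{riccw}
	\frac d{dt}(Fw)=FE(w).
\end{equation}
This is the equation satisfied by $w=|d\log f/dt|^{p-1}$ when $f$ is a positive decreasing eigenfunction with eigenvalue one.
The second equation is the Euler--Lagrange equation of the problem, although we will not need this fact.

The system is singular at $v=0$, so we begin with a local construction.

\begin{Lemma}
\label{local}
For $a>0$ and small $v>0$, the system \eqref{ode} has a solution
\[
	u=a-v^2f_1,\qquad\tan\psi=vf_2,\qquad w=vf_3,
\]
where $f_1,f_2,f_3$ are real analytic functions of $(a,v^2,v^q)$ near $(0,\infty)\times\{(0,0)\}$.
At $v=0$ their values are $1/(4na)$, $1/(2na)$, and $1/(n\sqrt{2a})$.
\end{Lemma}

\begin{proof}
Put $\nu_1=v^2$ and $\nu_2=v^q$.
Then $u=a-\nu_1f_1$, $r^2=u^2+\nu_1$, $w^q=\nu_2f_3^q$, and $\ell^2=(1+\nu_1f_2^2)/(2r)$.
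The system becomes
\begin{gather*}
	v\nu_1'=2\nu_1,\qquad v\nu_2'=q\nu_2,\qquad vf_1'=f_2-2f_1,\qquad vf_3'=\ell E-nf_3,\\
	vf_2'=-f_2+(1+\nu_1f_2^2)\Big(\frac{u+\nu_1f_2}{2r^2}-k\mu f_2\Big).
\end{gather*}
In the time $\log v$, this is an autonomous analytic system with parameter $a$.
The stated values and $\nu_1=\nu_2=0$ give an equilibrium, with eigenvalues $2,q,-2,-n,-n$ and stable subspace $\{\nu_1=\nu_2=0\}$.
By the unstable manifold theorem, the local unstable manifold is an analytic graph over the $(\nu_1,\nu_2)$-plane which depends analytically on $a$.
This graph gives the functions $f_i$.
\end{proof}

Continue this solution to the largest interval $(0,T(a))$ on which $u>0$, $|\psi|<\pi/2$, and $0<w<\infty$.
We call the resulting curve $\gamma_a$ a \emph{critical curve}.
Along it, define
\[
	S=\sin\psi,\qquad C=\cos\psi,\qquad K=\frac{vC-uS}r=\frac{d\rho}{dt},
\]
and
\[
	A=v^k\exp\int_0^v\frac{k(\mu-1)}v\,dv,\qquad I=\int_0^vA\ell\,dv,\qquad\Pi=\frac{AS}\rho.
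\]
The first integral converges because $\mu-1=O(v^q)$, and $A'=k\mu A/v$.
The next lemma gives two integral identities and the bounds which follow from them.

\begin{Lemma}
\label{bounds}
Along each critical curve,
\begin{equation}
\label{identities}
	\Pi=\int_0^v\frac u{2r^2}A\ell\,dv,\qquad A\rho K=I+\frac{2kAw}E.
\end{equation}
In particular $\psi>0$ and $K>0$, so $u$ decreases and $r$ increases.
Moreover, there is a constant $y_*$, depending only on $n$ and $p$, such that
\begin{equation}
\label{ybounds}
	\frac{dy}{dt}\ge\frac1{\sqrt2},\qquad\Theta(w)\le\sqrt2\,y,\qquad y\le y_*.
\end{equation}
\end{Lemma}

\begin{proof}
Using \eqref{ode} and $\rho'/\rho=(v-u\tan\psi)/(2r^2)$, we find
\[
	\Big(\frac{AS}\rho\Big)'=A\ell\frac u{2r^2},\qquad
	\Big(\frac{AC}\rho\Big)'=A\ell\Big(\frac{k\mu}v-\frac v{2r^2}\Big),\qquad
	\Big(\frac{Aw}E\Big)'=A\ell\mu.
\]
Since $A\rho K=2A(vC-uS)/\rho$, it follows that $(A\rho K)'=A\ell(1+2k\mu)$.
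Integrating from $v=0$, where $A$ vanishes, gives \eqref{identities}.

Let $\theta\in(0,\pi/4)$ be the polar angle of $(x,y)$.
Then $K=\sin(2\theta-\psi)$, so $0<\psi<2\theta$.
Hence $dy/dt=\cos(\psi-\theta)\ge1/\sqrt2$.
Since $w\le E$ and $\rho/v\le\sqrt2/y$,
\[
	1-\frac{\sqrt2\,k}y\le\frac d{dt}\Theta(w)=1-\frac{k\rho Cw}{vE}\le1.
\]
The upper bound gives $\Theta(w)\le t\le\sqrt2\,y$.
The lower bound is at least $1/2$ once $y\ge2\sqrt2\,k$, so we may take $y_*=2\sqrt2\,k+2\Theta(\infty)$.
\end{proof}

To describe the end of a critical curve, we replace $w$ by $h=w^{1-q}$.
Then
\begin{equation}
\label{heq}
	h'=(q-1)\Big(\frac{kh}v-\ell\big(|h|^p+p-1\big)\Big),\qquad\mu=\frac{|h|^p-1}{|h|^p+p-1}.
\end{equation}
The resulting system for $(u,\psi,h)$ is $C^1$ for $v>0$, $|\psi|<\pi/2$, and all real $u$ and $h$.
It is analytic where $h>0$, and everywhere in this region if $p=2$.

\begin{Lemma}
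\label{endpoint}
The number $T(a)$ is finite, and $(u,\psi,h)$ extends past $v=T(a)$ as a $C^1$ function of $(a,v)$.
At $v=T(a)$ we have $0<\psi<\pi/2$, and at least one of $u$ and $h$ vanishes.
The function $T$ is continuous, and $T(a)\to\infty$ as $a\to\infty$.
\end{Lemma}

\begin{proof}
By \eqref{ybounds}, the curve has finite length.
So $T(a)$ is finite, and $u$ has a limit as $v\to T(a)$.
Since $\mu$ is bounded and $r\ge a$, the functions $A$, $I$, and $\Pi$ have finite positive limits.
Now $S=\rho\Pi/A$ and $C\ge K\ge I/(A\rho)$, so $\psi$ has a limit in $(0,\pi/2)$.
Since $Fw$ increases, $h$ has a limit in $[0,\infty)$.
Thus the solution extends, and the maximality of $T(a)$ forces $u$ or $h$ to vanish.
Whichever vanishes has negative derivative there, so $T$ is continuous.

If $u=0$ at the endpoint, then $T(a)=r\ge a$.
If $h=0$, then $y\ge\Theta(\infty)/\sqrt2$ and $x^2\ge r\ge a$, so $T(a)\ge\Theta(\infty)\sqrt{a/2}$.
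\end{proof}

From now on, $\gamma_a$ includes its two endpoints.

\section{Conjugate points}

In this section we prove that distinct critical curves do not meet.
All derivatives with respect to $a$ are taken with $v$ fixed.
Put
\[
	\xi=\del_au,\qquad\eta=\del_a\log S.
\]
We first show that these two functions satisfy a closed linear system.

\begin{Lemma}
\label{variation}
On $(0,T(a))$,
\begin{equation}
\label{firstvar}
	\del_aw=-\frac{ES}\rho\,\xi,\qquad\del_ah=(q-1)(h^p+p-1)\frac S\rho\,\xi.
\end{equation}
Moreover, there is a continuous function $m\ge0$ on $(0,T(a)]$ such that
\begin{equation}
\label{jacobi}
	\xi'=-\frac S{C^3}\eta,\qquad
	\eta'=\Big(\frac{\cot\psi}{2r^2}-\frac{u(u\cot\psi+v)}{r^4}-m\Big)\xi-\frac u{2r^2SC}\eta.
\end{equation}
\end{Lemma}

\begin{proof}
The equation for $\xi'$ follows from $u'=-\tan\psi$.
The logarithmic derivative of $A/E$ is $k/v-\ell E'(w)$.
So differentiating the third equation of \eqref{ode} gives
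\[
	\Big(\frac AE\del_aw\Big)'=A\,\del_a\ell=A\ell\Big(\eta\tan^2\psi-\frac u{2r^2}\xi\Big)=-(\Pi\xi)'.
\]
Both $(A/E)\del_aw$ and $\Pi\xi$ vanish at $v=0$, which proves \eqref{firstvar}.
By \eqref{heq}, $\mu$ is a nondecreasing $C^1$ function of $h\ge0$.
Hence $(k/v)\del_a\mu=m\xi$ with $m$ as stated.
The equation for $\eta'$ now follows by differentiating $(\log S)'=(u\cot\psi+v)/(2r^2)-k\mu/v$.
\end{proof}

Let a dot denote the derivative $\rho\,d/dt=2rC\,d/dv$.
On $(0,T(a))$, put $s=u/r$, and put $z=u\eta/\xi$ wherever $\xi\ne0$.
From \eqref{jacobi} and $vC/r=K+sS$, we obtain
\begin{equation}
\label{riccz}
	\dot z\le\cH(z),\qquad
	\cH(z)=\frac sS(1-2s^2-z)+\frac{2S}sz\Big(\frac z{C^2}-1\Big)-s(S+2sK).
\end{equation}
The inequality comes from dropping the term with $m$.
The following lemma is the main step of the article.
It provides a barrier for \eqref{riccz}, built from the two integrals in \eqref{identities}, which works for all $n$ and $p$.

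\begin{Lemma}
\label{barrier}
Define
\[
	\Psi=\frac{2r\Pi}I,\qquad D=\Psi^2+\frac{s\Psi}2+\frac{s^2}2,\qquad\bar z=\frac1{1+D}.
\]
Then $\bar z\le C^2$ and $\dot{\bar z}>\cH(\bar z)$ on $(0,T(a))$.
\end{Lemma}

\begin{proof}
By \eqref{identities}, the ratio $\Pi/I$ is an average of earlier values of $u/(2r^2)$.
Since $u$ decreases, $r$ increases, and $u\le r$, these values lie between the current values of $u/(2r^2)$ and $1/(2u)$.
Also $S=\Psi I/(A\rho)\le\Psi K\le\Psi C$.
Therefore
\begin{equation}
\label{psibounds}
	s\le\Psi,\qquad s\Psi\le1,\qquad\tan\psi\le\Psi.
\end{equation}
The last inequality gives $\bar z\le C^2$.

We have $\dot r=2rK$, $\dot u=-2rS$, $\dot\Pi/\Pi=s/S$, and $\dot I/I=\Psi/S$.
Hence
\[
	\dot s=-2S-2sK,\qquad\dot\Psi=2K\Psi-\frac{\Psi(\Psi-s)}S,
\]
and
\[
	\dot D=K(4\Psi^2-2s^2)-\frac{\Psi(\Psi-s)(2\Psi+s/2)}S-S(\Psi+2s).
\]
Using $D-2s^2=(\Psi-s)(\Psi+\frac32s)$, we arrive at
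\begin{equation}
\label{threeterms}
	(1+D)^2\Big(\dot{\bar z}-\cH(\bar z)\Big)=\frac{N_1}S+SN_2-KN_3,
\end{equation}
where
\begin{align*}
	N_1&=N_0+4s^3D-(1-2s^2)sD^2,\qquad N_0=(\Psi-s)^2\big(2\Psi+\tfrac32s\big),\\
	N_2&=\Psi+2s+\frac2s(D-\tan^2\psi)+s(1+D)^2,\\
	N_3&=4\Psi^2-2s^2-2s^2(1+D)^2.
\end{align*}

We estimate the three coefficients using \eqref{psibounds}.
Expanding both sides shows that
\[
	\Big(2s+\frac\Psi2\Big)N_0-D(D-4s^2)=\frac s4\Big(7\Psi^3-11s\Psi^2+s^2\Psi+19s^3\Big).
\]
This is positive, because $\Psi^2(11s-7\Psi)\le4(11/7)^2s^3<19s^3$ when $\Psi\ge s$.
Furthermore $1-2s^2\le(1-s^2)^2\le(1+2s^2)^{-1}$.
Thus
\[
	N_1\ge(1-s^2)^2\Big((1+2s^2)N_0-sD(D-4s^2)\Big)>(1-s^2)^2\Big(1-\frac{s\Psi}2\Big)N_0\ge0.
\]
Next, $\frac2s(D-\tan^2\psi)\ge\Psi+s$ and $s(1+D)^2\ge4sD\ge s\Psi(2\Psi+3s)$, so
\[
	N_2\ge(1+s\Psi)(2\Psi+3s).
\]
Finally, $D\ge\Psi^2-s^2$ gives
\[
	N_3\le4\Psi^2-4s^2-4s^2D\le4(1-s^2)(\Psi^2-s^2).
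\]
Now $(1-s\Psi/2)(1+s\Psi)\ge1$ and $(2\Psi+\frac32s)(2\Psi+3s)\ge4(\Psi+s)^2$.
Since $0<K\le1$, it follows that
\[
	\frac{N_1}S+SN_2\ge2\sqrt{N_1N_2}>4(1-s^2)(\Psi^2-s^2)\ge KN_3.
\]
So \eqref{threeterms} is positive.
\end{proof}

The barrier excludes conjugate points, even at the end of the curve.

\begin{Lemma}
\label{noconj}
We have $\xi>0$ on $[0,T(a)]$ and $z<C^2$ on $(0,T(a))$.
The function $T$ is strictly increasing.
\end{Lemma}

\begin{proof}
By Lemma \ref{local}, $\xi\to1$ and $z\to-1$ as $v\to0$.
By \eqref{riccz} and Lemma \ref{barrier}, the inequality $z<\bar z\le C^2$ holds as long as $\xi$ stays positive.
Suppose that $\xi$ has a first zero $v_1\le T(a)$.
Since \eqref{jacobi} is linear and homogeneous, $\eta(v_1)\neq0$.
Hence $\xi'(v_1)<0$ and $\eta(v_1)>0$.
If $u(v_1)>0$, then $z\to+\infty$ as $v\nearrow v_1$, which is impossible.

If $u(v_1)=0$, then $z\to\eta u'/\xi'=C^2$ as $v\nearrow v_1$.
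So $\bar z$ has the same limit.
On the other hand,
\[
	\dot{\bar z}-\dot z>\cH(\bar z)-\cH(z)=(\bar z-z)\bigg(\frac{2S}s\Big(\frac{\bar z+z}{C^2}-1\Big)-\frac sS\bigg).
\]
The right side is positive near $v_1$, because $s\to0$ and $S(v_1)>0$.
Thus $\bar z-z$ is positive and increasing near $v_1$, and it cannot tend to zero.
This proves the first two claims.

By \eqref{firstvar}, we also have $\del_ah>0$ on $(0,T(a)]$.
So if $\tilde a$ is slightly larger than $a$, then $u$ and $h$ are positive along $\gamma_{\tilde a}$ for $0<v\le T(a)$.
That is, $T(\tilde a)>T(a)$.
Since $T$ is continuous, it is strictly increasing.
\end{proof}

\section{Existence and uniqueness}

In this section we use the critical curves to prove Lemma \ref{exuniq}.
Points are written in the coordinates $(u,v)$.
Let
\[
	T_0=\lim_{a\searrow0}T(a).
\]
For $v>T_0$, exactly one critical curve ends at height $v$.
Denote its endpoint by $(b(v),v)$, and put $b(v)=0$ for $0<v\le T_0$.
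The function $b$ is continuous, since $0\le b(T(a))\le a$.
For fixed $v$, the map $a\mapsto u(a,v)$ has positive derivative on the half-line $\{a:T(a)>v\}$.
Its image is $(b(v),\infty)$, because $a^2-v^2\le u^2\le a^2$.
Therefore the critical curves, without their endpoints, foliate
\[
	\Omega=\Big\{(u,v):v>0,\ u>b(v)\Big\}.
\]
Let $\mathbf t$ be their unit tangent field.
Define $\omega:\Omega\to(0,\infty)$ to be the function which restricts to $w$ on each critical curve.
We extend it to the whole interior of $Q$ as follows.

\begin{Lemma}
\label{field}
The function $\omega$ has a continuous extension $\omega:\{v>0\}\to(0,\infty]$ which is even in $u$ and infinite where $0<u\le b(v)$.
It has the following properties.
\begin{enumerate}
\item[(i)] $\grad(F\omega)=FE(\omega)\,\mathbf t$ in $\Omega$.
\item[(ii)] $\Theta(\omega)$ is locally Lipschitz and at most $\sqrt2\min(x,y)$. If $\min(x,y)>y_*$, then $\omega=\infty$.
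\item[(iii)] Along any unit speed Lipschitz curve on which $\omega$ is finite, $\frac d{dt}(F\omega)\le FE(\omega)$ almost everywhere. The inequality is strict if the curve lies in $\{u=0,\ v>T_0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{firstvar}, $\del_u(F\omega)=-FES/\rho$.
Together with \eqref{riccw}, this gives $\del_v(F\omega)=FEC/\rho$, and (i) follows.
Consequently $|\grad\Theta(\omega)|\le1+|\grad\log F|$ in $\Omega$.

Since $\xi>0$ at $v=T(a)$, the map $(a,v)\mapsto(u,v)$ is a local $C^1$ diffeomorphism near each endpoint.
So $\omega^{1-q}=h$ is $C^1$ up to the boundary of $\Omega$ at the points $(b(v),v)$ with $v>T_0$.
It vanishes at such a point if $b(v)>0$.
Setting $\omega=\infty$ where $0<u\le b(v)$ therefore makes $\Theta(\omega)$ continuous on $\{u>0,\ v>0\}$.
By the gradient bound, $\Theta(\omega)$ is locally Lipschitz up to the diagonal, and we extend it by continuity and reflection.
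The bounds in (ii) follow from \eqref{ybounds}, since $y$ increases when $u$ decreases with $v$ fixed.

The inequality in (iii) follows from (i) and continuity.
If $v>T_0$ and $\omega(0,v)$ is finite, then $b$ vanishes near $v$ and (i) holds up to the diagonal.
The derivative of $F\omega$ along the diagonal is then $\pm FE\cos\psi$, and $0<\psi<\pi/2$ by Lemma \ref{endpoint}.
\end{proof}

The function $\omega$ provides a test function on every competing curve.

\begin{Lemma}
\label{calibration}
Every critical curve satisfies $\lambda_{1,p}(\gamma_a)\ge1$.
If $\omega(P)=\infty$, then $\lambda_{1,p}(\gamma)\le1$ for every $\gamma$ in $\cR(P)$.
If equality holds, then either $\gamma$ is a critical curve or the mirror image of one, or else $\gamma=\sigma$ and $v(P)\le T_0$.
\end{Lemma}

\begin{proof}
In this proof, primes denote derivatives with respect to arc length.
Let $f$ be a Lipschitz function on $\gamma_a$ which vanishes near $t=L$.
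By \eqref{riccw} and Young's inequality,
\[
	0=\int_0^L(Fw|f|^p)'\,dt\ge\int_0^LF\Big(E|f|^p-pw|f|^{p-1}|f'|\Big)dt\ge\int_0^LF\Big(|f|^p-|f'|^p\Big)dt.
\]
Such functions are dense among test functions, so $\lambda_{1,p}(\gamma_a)\ge1$.

Now let $\omega(P)=\infty$ and $\gamma\in\cR(P)$.
Put $w=\omega\circ\gamma$, and let $t_1\le L$ be the first time at which $w=\infty$.
By Lemma \ref{field}, $w\to0$ as $t\to0$, and $\delta=FE(w)-(Fw)'$ is nonnegative on $(0,t_1)$.
Define
\[
	f(t)=\exp\Big(-\int_0^tw^{q-1}\Big).
\]
Then $(Fwf^p)'=F(f^p-|f'|^p)-\delta f^p$, so
\begin{equation}
\label{deficit}
	\int_0^{t_1}F|f'|^p\,dt+\int_0^{t_1}\delta f^p\,dt\le\int_0^{t_1}Ff^p\,dt.
\end{equation}
Near $t_1$, the function $\Theta(\infty)-\Theta(w)$ is Lipschitz and comparable to $w^{1-q}$.
Hence $w^{q-1}\ge c/(t_1-t)$ for some $c>0$, and $f(t_1)=0$.
Extended by zero, $f$ is an admissible test function.
So \eqref{deficit} gives $\lambda_{1,p}(\gamma)\le1$.

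Assume that equality holds.
Then $\delta=0$ almost everywhere, and $f$ minimizes the Rayleigh quotient.
Thus $\int F|f'|^{p-2}f'g'=\int Ff^{p-1}g$ for every test function $g$.
If $t_1<L$, then taking $g=1$ on $[0,t_1]$ gives a contradiction.
So $t_1=L$.

Consider a maximal open subinterval of $(0,L)$ on which $u>0$.
There $\gamma$ lies in $\Omega$, and Lemma \ref{field}(i) shows that $\gamma'=\mathbf t$.
So $\gamma$ follows one critical curve, and $u$ decreases.
Hence the interval starts at $t=0$.
Its right end is mapped outside $\Omega$, so the whole critical curve is traversed.
The same applies where $u<0$.
Any remaining part of $\gamma$ lies in the diagonal and starts at a height $T(a)>T_0$, which Lemma \ref{field}(iii) rules out.

The only other possibility is that $\gamma$ lies entirely in the diagonal.
Then $\gamma$ is injective, because $Fw$ is strictly increasing.
So $\gamma=\sigma$, and $v(P)\le T_0$ by Lemma \ref{field}(iii).
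\end{proof}

Next we compare $\omega$ with the eigenfunction $\phi$ from the introduction.
Put $d=2k$ and $w_\sigma=|\phi'/\phi|^{p-1}$.
The radial eigenvalue equation gives
\begin{equation}
\label{wsigma}
	\rho^dw_\sigma(\rho)=\int_0^\rho t^dE(w_\sigma(t))\,dt,\qquad0<\rho<j,
\end{equation}
and $w_\sigma\to\infty$ as $\rho\to j$.
By Gronwall's inequality, $w_\sigma$ is the only solution of \eqref{wsigma} which is bounded near zero.
On the diagonal $\rho=\sqrt{2v}$, and we use this to view $w_\sigma$ also as a function of $v$.
Let $v_\sigma=j^2/2$, and let $v_*$ be the smallest $v$ with $\omega(0,v)=\infty$.

\begin{Lemma}
\label{diagonal}
If $v<\min(T_0,v_*)$, then $v<v_\sigma$ and $\omega(0,v)=w_\sigma$.
Consequently, either $v_*=v_\sigma\le T_0$, or both $v_*$ and $v_\sigma$ are larger than $T_0$.
\end{Lemma}

\begin{proof}
Fix $v_1<\min(T_0,v_*)$.
As $a\to0$, the functions $w(a,v)$ increase to the bounded function $\omega(0,v)$ on $(0,v_1]$.
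They satisfy $v^kw=\int_0^vv^kE(w)\ell\,dv$.
We have $0\le\ell-1/\rho\le|u'|/\rho$ and $\int|u'|\,dv\le a$, while $v^k/\rho$ converges boundedly to $v^k/\sqrt{2v}$.
Passing to the limit shows that $\omega(0,\cdot)$ solves \eqref{wsigma}.
The last statement follows from the continuity of $\omega$.
\end{proof}

We are ready to prove Lemma \ref{exuniq}.

\begin{proof}[Proof of Lemma \ref{exuniq}]
By Lemma \ref{field}(ii), each ray from the origin into the interior of $Q$ has a first point at which $\omega=\infty$.
After a dilation, we may assume that $P$ is this point.

If $x_0>y_0$, then $P$ lies on $\del\Omega$ and $u(P)>0$.
So exactly one critical curve ends at $P$.
By Lemma \ref{calibration}, it is the only maximizer.

If $x_0=y_0$, then $P=(0,v_*)$.
Suppose first that $v_*>T_0$.
Since $b=0$ on $(0,v_*)$, we have $b(v_*)=0$, and exactly one critical curve ends at $P$.
By Lemma \ref{calibration}, the maximizers are this curve and its mirror image.
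Suppose instead that $v_*\le T_0$.
Then no critical curve ends at $P$.
By Lemma \ref{diagonal}, $v_*=v_\sigma$, so $\lambda_{1,p}(\sigma)=1$.
Hence $\sigma$ is the only maximizer.

It remains to describe the hypersurface generated by $\gamma_a$.
By \eqref{ybounds}, it is a graph on which $|\mathbf x|$ is a positive function of $|\mathbf y|$.
So it is an embedded copy of $\S^{n-1}\times B^n$.
Where $\mathbf y\ne0$, its regularity follows from that of the system for $(u,\psi,h)$.
Near $\mathbf y=0$, it is the zero set of $u-a+v^2f_1(a,v^2,v^q)$, where $v=|\mathbf x||\mathbf y|$.
This is a $C^2$ function of $(\mathbf x,\mathbf y)$ with nonzero gradient there, and it is analytic if $q=2$.
\end{proof}

Together with Lemma \ref{diagonal}, this proof also shows that
\begin{equation}
\label{coneiff}
	\sigma\text{ is a maximizer}\quad\Longleftrightarrow\quad v_\sigma\le T_0.
\end{equation}

\section{Simons' cone}

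In this section we prove Lemma \ref{criterion} by following the critical curves as $a\to0$.
On the diagonal we use the variable $\tau=\log(\rho/j)\in(-\infty,0)$.
A dot now denotes $d/d\tau=2v\,d/dv$.
Put $M=2k\mu(w_\sigma)$.
Then $M<d$, and $M\to d$ as $\tau\to-\infty$.
Consider the Riccati equation
\begin{equation}
\label{riccZ}
	\dot Z=1+(3-M)Z+2Z^2.
\end{equation}
A \emph{supersolution} is a locally Lipschitz function on all of $(-\infty,0)$ which satisfies \eqref{riccZ} almost everywhere with $\ge$ in place of equality.
We first express stability in these terms.

\begin{Lemma}
\label{sturm}
The following are equivalent: $(n,p)$ is stable; \eqref{riccZ} has a solution on $(-\infty,0)$; \eqref{riccZ} has a supersolution.
Every supersolution is positive.
If $n\le3$, there is no supersolution.
\end{Lemma}

\begin{proof}
We have $\dot A_\sigma=MA_\sigma$.
So the equation $(A_\sigma\rho^{-2}f')'+2A_\sigma\rho^{-4}f=0$ associated with \eqref{hardy} is $\ddot f+(M-3)\dot f+2f=0$.
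The substitution $Z=-\dot f/(2f)$ turns it into \eqref{riccZ}.
The three conditions are then the classical characterizations of disconjugacy on an open interval; see \cite[Chapter XI, Sections 6 and 7]{Ha}.

If a supersolution is nonpositive at some time, then it is negative at all earlier times.
Near $-\infty$ we have $M\ge1$, and hence $\dot Z\ge1+2Z+2Z^2$.
This forces $Z$ to blow up in finite backward time, so supersolutions are positive.
If $n\le3$, then $M\le4$ and $\dot Z\ge1-Z+2Z^2\ge7/8$.
No positive function on $(-\infty,0)$ satisfies this.
\end{proof}

Along $\gamma_a$, put $X=u/v$ and $Z=(v/u)\tan\psi$.
The first two equations of \eqref{ode} become
\begin{equation}
\label{XZ}
	vX'=-X(1+Z),\qquad vZ'=(1+X^2Z^2)\Big(\frac{1+Z}{2(1+X^2)}-k\mu Z\Big)+Z(1+Z).
\end{equation}
In the third, $\ell=(2v)^{-1/2}(1+X^2Z^2)^{1/2}(1+X^2)^{-1/4}$.
This system for $(X,Z,w)$ is smooth across $X=0$.
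For $X=0$ and $w=w_\sigma$, it reduces to \eqref{riccZ}.

\begin{Lemma}
\label{limit}
As $a\searrow0$, the functions $(X,Z,w)$ converge for $0<v<\min(T_0,v_\sigma)$ to $(0,Z_0,w_\sigma)$, where $Z_0$ is a positive solution of \eqref{riccZ}.
\end{Lemma}

\begin{proof}
We have $X\le a/v$, and $w\to w_\sigma$ by Lemma \ref{diagonal}.
By Lemma \ref{noconj},
\[
	\del_a\log Z=\frac\xi u\Big(\frac z{C^2}-1\Big)<0,
\]
so $Z$ increases as $a$ decreases.
By \eqref{ode}, $(\log S)'\ge-k/v$.
Therefore
\[
	a\ge u(v)\ge\int_v^{T_0}S\,dv\ge(T_0-v)(v/T_0)^kS(v).
\]
So $S\to0$ and $Z=vS/(uC)$ stays bounded, locally uniformly in $(0,T_0)$.
Now apply dominated convergence to the integrated form of \eqref{XZ}.
\end{proof}

This limit connects stability with \eqref{coneiff}.

\begin{proof}[Proof of Lemma \ref{criterion}]
If $\sigma$ is a maximizer, then $v_\sigma\le T_0$.
So $Z_0$ solves \eqref{riccZ} on $(-\infty,0)$, and $(n,p)$ is stable.

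Conversely, let $\bar Z$ be a supersolution.
By Lemma \ref{sturm}, $\bar Z>0$ and $k\ge3$.
By \eqref{ybounds}, $\Theta(w)\le\sqrt{2v}$ on every critical curve.
So there is a small $v_1>0$, independent of $a$, such that $2k\mu(w)\ge5.9$ wherever $v\le2v_1$.
In this range, \eqref{XZ} shows that if $Z=2/3$, then
\[
	vZ'\le\frac56-\frac{59}{30}+\frac{10}9<0.
\]
Since $Z\to0$ as $v\to0$ on each critical curve, it follows that $Z<2/3$ in this range.
As $vu'=-Zu$, the function $u$ cannot vanish there.
Hence $T_0\ge2v_1$, and $Z_0\le2/3$ for $v\le v_1$.

Put $\Delta=Z_0-\bar Z$.
Wherever $v\le v_1$ and $\Delta>0$, we have
\[
	\dot\Delta\le\big(3-M+2Z_0+2\bar Z\big)\Delta\le-\Delta/5.
\]
So if $\Delta$ were positive at such a point, it would be unbounded as $\tau\to-\infty$.
But $\Delta<2/3$.
Thus $Z_0\le\bar Z$ at $v_1$.
By comparison, $Z_0$ extends to all $v<v_\sigma$ as a solution of \eqref{riccZ} with $0<Z_0\le\bar Z$.

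Now fix $v_2$ in $(v_1,v_\sigma)$, and apply continuous dependence on the data at $v_1$.
For small $a$, the solution $(X,Z,w)$ exists on $[v_1,v_2]$, and $X$ stays positive by \eqref{XZ}.
So $T(a)>v_2$.
Hence $T_0\ge v_\sigma$, and $\sigma$ is a maximizer by \eqref{coneiff}.
\end{proof}

\section{The critical exponent}

In this section we prove Lemma \ref{threshold}.
In place of $(n,p)$, we use the parameters
\[
	d=2n-2,\qquad\beta=\frac d{p-1}=d(q-1).
\]
Note that $-\beta<M<d$.
Define
\[
	R=1-\frac{2kw_\sigma}{\rho E(w_\sigma)},\qquad V=\dot R,\qquad R_0=\frac1{d+1}.
\]
Then $R<1$, and $R\to1$ as $\tau\to0$.
By \eqref{wsigma}, $\dot w_\sigma/w_\sigma=2kR/(1-R)$.
Since $w\mu'(w)=-(1-\mu)(q-1+\mu)$, it follows that
\begin{equation}
\label{RM}
	V=1-R(1+M),\qquad\dot M=-(d-M)(\beta+M)\frac R{1-R}.
\end{equation}
Let $\kappa=(R_0\rho)^q$.
As $\rho\to0$, equation \eqref{wsigma} gives
\[
	\frac{w_\sigma}{R_0\rho}-1\sim\frac{(d+1)(p-1)}{d+1+q}\kappa,\qquad d-M\sim dp\kappa,\qquad R-R_0\sim\frac{R_0\,dp\kappa}{d+1+q}.
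\]
Hence $R>R_0$ near $\tau=-\infty$, and
\begin{equation}
\label{slope}
	\lim_{\tau\to-\infty}\frac V{R-R_0}=q.
\end{equation}
At a first zero of $V$ we would have $\dot V=-R\dot M>0$, which is impossible.
So $R$ increases from $R_0$ to $1$, and we may regard $V$ as a positive function of $R$.
Eliminating $M$ from \eqref{RM} yields
\begin{equation}
\label{Veq}
	V\frac{dV}{dR}=-\frac{V(1-V)}R+\frac{\big((d+1)R-1+V\big)\big((\beta-1)R+1-V\big)}{1-R}.
\end{equation}
The two factors in the last numerator are $R(d-M)$ and $R(\beta+M)$, so they are positive.
Finally, the substitution $Z=R\zeta$ turns \eqref{riccZ} into
\begin{equation}
\label{zeta}
	\dot\zeta=4\zeta+2R\zeta^2-\frac{\zeta-1}R.
\end{equation}
In this form the dependence on the parameters is monotone.

\begin{Lemma}
\label{monotone}
If $(d,\beta)$ is stable, $\tilde d\ge d$, and $\tilde\beta\ge\beta$, then $(\tilde d,\tilde\beta)$ is stable.
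For each $n$, the set of stable exponents $p$ is closed in $(1,\infty)$.
\end{Lemma}

\begin{proof}
Assume the two pairs are different.
Then $\tilde V>V$ just to the right of $R_0$.
This is clear if $\tilde d>d$, because $\tilde V(R_0)>0$, and it follows from \eqref{slope} if $\tilde d=d$.
At a first point where $\tilde V=V$, equation \eqref{Veq} would give $d\tilde V/dR>dV/dR$.
So $\tilde V>V$ on $(R_0,1)$.
Since $-\tau=\int_R^1dR/V$, we get $\tilde R(\tau)\le R(\tau)$ for all $\tau<0$.

Let $\zeta$ be a supersolution of \eqref{zeta}.
It is positive, and $\dot\zeta\ge1$ wherever $\zeta\le1$.
Therefore $\zeta\ge1$ everywhere.
For $\zeta\ge1$, the right side of \eqref{zeta} increases with $R$.
So $\zeta$ is also a supersolution for $\tilde R$.

For the last claim, let a sequence of stable exponents converge to $p$.
By \eqref{wsigma}, the corresponding functions $M$ are eventually defined on any compact subinterval of $\{0<\rho<j\}$, and they converge uniformly there.
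The corresponding solutions of \eqref{riccZ} are positive and satisfy $\dot Z\ge2Z(Z-k)$.
Since they do not blow up, they are locally uniformly bounded.
A subsequence converges to a solution for the exponent $p$.
\end{proof}

Next we treat exponents close to one.

\begin{Lemma}
\label{smallp}
If $p$ is sufficiently close to $1$, then $(n,p)=(4,p)$ is stable.
\end{Lemma}

\begin{proof}
We claim that $V>(q-1)(R-R_0)$.
This holds near $R_0$ by \eqref{slope}.
At a point of equality, we have $\beta R-V\ge(q-1)(1-R)$, and \eqref{Veq} gives
\[
	\frac{dV}{dR}\ge-(d+1)+\Big(1+\frac{d+1}{q-1}\Big)q>q-1.
\]
This proves the claim, and it follows that $R\le R_0+e^{(q-1)\tau}$.

For $n=4$ we have $R_0=1/7$.
The right side of \eqref{zeta} is negative when $\zeta=5$ and $R$ is near $1/7$.
Fix $\epsilon>0$ smaller than the lifetime of the solution of $\dot\zeta=4\zeta+2\zeta^2$ with initial value $5$.
Take $\zeta=5$ for $\tau\le-\epsilon$, and continue $\zeta$ as a solution of \eqref{zeta}.
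It stays above $1$, so it exists up to $\tau=0$.
If $q$ is large, then it is a supersolution.
\end{proof}

The following lemma identifies the threshold in high dimensions.
Write the function \eqref{betastar} as $\tau_1-\tau_0$, where
\[
	\tau_1=\int_0^\infty\frac{dz}{1+(3+\beta)z+2z^2},\qquad\tau_0=\frac{\log\beta}{\beta-1}=\int_0^1\frac{dR}{1+(\beta-1)R}.
\]

\begin{Lemma}
\label{larged}
Fix $\beta>0$.
If $\tau_1<\tau_0$, then $(d,\beta)$ is not stable for any $d$.
If $\tau_1>\tau_0$, then $(d,\beta)$ is stable for all large $d$.
\end{Lemma}

\begin{proof}
Fix a small $\epsilon>0$, and let $d$ be large.
Where $R\ge\epsilon/2$, we have $M<2/\epsilon$ because $V>0$.
Also $V\le1+\beta$.
So in this range \eqref{RM} gives
\[
	\frac d{dR}\log(\beta+M)\le-\frac{(d-2/\epsilon)\,\epsilon}{2(1+\beta)}.
\]
Hence $M\to-\beta$ uniformly on $\{R\ge\epsilon\}$ as $d\to\infty$.
The length of the $\tau$-interval $\{R\ge\epsilon\}$ therefore tends to $\int_\epsilon^1dR/(1+(\beta-1)R)$.
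This number increases to $\tau_0$ as $\epsilon\searrow0$.

On this interval, a positive solution of \eqref{riccZ} lives for a time at most $\tau_1+o(1)$.
If $\tau_1<\tau_0$, this excludes stability for large $d$, and hence for all $d$ by Lemma \ref{monotone}.

If $\tau_1>\tau_0$, choose $\epsilon\le1/9$ with $\tau_1-2\epsilon>\tau_0$.
Where $R\le\epsilon$, the right side of \eqref{zeta} is negative at $\zeta=2$.
Take $Z=2R$ there, and continue $Z$ as a solution of \eqref{riccZ} from the value $2\epsilon$.
Since $M>-\beta$, this solution lives for a time at least $\tau_1-2\epsilon$.
For large $d$, we obtain a supersolution.
\end{proof}

We turn to the Laplacian.
The next lemma is essentially due to Ariturk \cite{Ar3}.
We use his variation, and replace his numerical integration by two identities.

\begin{Lemma}
\label{five}
The pair $(n,p)=(5,2)$ is not stable.
\end{Lemma}

\begin{proof}
Here $\phi''+8\phi'/\rho+\phi=0$ and $A_\sigma=\rho^8(\phi^2+\phi'^2)$.
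Differentiation shows that
\begin{gather*}
	\big(\rho A_\sigma+8\rho^8\phi\phi'\big)'=A_\sigma,\\
	\Big(2\rho^{-1}A_\sigma+16\rho^6\phi\phi'+\rho^5(11\phi^2-5\phi'^2)\Big)'=(55\rho^{-4}-2\rho^{-2})A_\sigma.
\end{gather*}
Let $m_i$ be the mean of $(j/\rho)^i$ over $(0,j)$ with respect to $A_\sigma\,d\rho$.
Integrating these identities gives
\[
	55m_4=2j^2(1+m_2)-5.
\]
Suppose that \eqref{hardy} holds.
Since $A_\sigma=O(\rho^8)$, it extends by approximation to $f=j^2-\rho^2$, which gives $m_4\le1+2m_2$.
As $m_2^2\le m_4$, we get $m_2\le1+\sqrt2$.
Hence
\[
	j^2\le55-\frac{25}{1+m_2}<48.
\]
But $j=6.9879\ldots$ is the first positive zero of the Bessel function $J_{7/2}$; see \cite[Table 10.6]{AS}.
So $j^2>48$, a contradiction.
\end{proof}

For the next value of $n$ there is an explicit supersolution.

\begin{Lemma}
\label{six}
The pair $(n,p)=(6,2)$ is stable.
\end{Lemma}

\begin{proof}
Here $d=\beta=10$.
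Put $t=(11R-1)/(1-R)$ and $H=V/(1-R)$.
Then $t$ increases from $0$ to $\infty$, and \eqref{Veq} gives
\[
	R=\frac{t+1}{t+11},\qquad\dot t=(t+11)H,\qquad\dot H=t(t+2)+H-\frac{10H(1-H)}{t+1}.
\]
We claim that
\[
	H>H_0=\frac{t(4t+2)}{4t+13}.
\]
This holds for small $t$, because $H/t\to2/11$ by \eqref{slope}.
At a point where $H=H_0$,
\[
	\dot H-\dot H_0=\frac{t\,(304t^4+228t^3-103t^2-507t+780)}{(t+1)(4t+13)^3}.
\]
The quartic is at least $170$ for $t\le1$, and at least $429t^2-507t+780>0$ for $t\ge1$.
The claim follows.

Now define
\[
	\zeta=\frac{t+7}2-\frac7{t+4}.
\]
This is an increasing function of $t$, so $\dot\zeta\ge(t+11)H_0\,d\zeta/dt$.
Therefore
\[
	\dot\zeta-4\zeta-2R\zeta^2+\frac{\zeta-1}R\ge
	\frac{5t^6+71t^5+363t^4+t(1235t^2-3688t+3946)+3172}{2(t+1)(t+4)^2(t+11)(4t+13)}.
\]
The quadratic $1235t^2-3688t+3946$ has negative discriminant.
So the right side is positive, and $\zeta$ is a supersolution of \eqref{zeta}.
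\end{proof}

Combining these results gives Lemma \ref{threshold}.

\begin{proof}[Proof of Lemma \ref{threshold}]
By Lemma \ref{sturm}, we may take $p_2=p_3=1$.
Let $n\ge4$.
We have $\tau_1<\tau_0$ for small $\beta$, while $\tau_1/\tau_0\to2$ as $\beta\to\infty$.
By Lemmas \ref{monotone}, \ref{smallp}, and \ref{larged}, the stable values of $\beta$ form an interval $[\beta_n,\infty)$, where $\beta_n$ is positive and nonincreasing in $n$.
Put $p_n=1+(2n-2)/\beta_n$.
Then $(p_n-1)/(n-1)$ is positive and nondecreasing, so $p_n$ is strictly increasing for $n\ge3$.
Lemmas \ref{five} and \ref{six} give $p_5<2\le p_6$.

Let $\beta_*=\lim\beta_n$.
By Lemma \ref{larged}, $\tau_1\le\tau_0$ on $(0,\beta_*)$ and $\tau_1\ge\tau_0$ on $(\beta_*,\infty)$.
The function $\tau_1-\tau_0$ is analytic and takes both signs.
So it changes sign at $\beta_*$ and nowhere else.
\end{proof}

\section{Hypersurfaces without symmetry}

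In this last section we prove Theorem \ref{thmnosym} by corrugating a cylinder, in the spirit of Nash \cite{Na} and Kuiper \cite{Ku}.
Let $B=\{\mathbf y\in\R^n:|\mathbf y|\le y_0\}$ and $Y=\S^{n-1}\times B$.
We use the following standard semicontinuity property.

\begin{Lemma}
\label{lsc}
Let $g_i$ be measurable metrics on $Y$ which are uniformly comparable to the product metric and converge almost everywhere to $g$.
Then their first Dirichlet eigenvalues satisfy $\liminf\lambda_{1,p}(g_i)\ge\lambda_{1,p}(g)$.
\end{Lemma}

\begin{proof}
Normalized minimizers are bounded in $W^{1,p}_0(Y)$.
Along a subsequence realizing the lower limit, they converge weakly in $W^{1,p}_0$ and strongly in $L^p$ to a function which is normalized for $g$.
The energy is lower semicontinuous on any set where $g_i\to g$ uniformly.
By Egorov's theorem, such sets exhaust $Y$ up to measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnosym}]
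Let $g_{\S}$ be the round metric on $\S^{n-1}$, and let $\vartheta$ be the distance to a fixed point of $\S^{n-1}$.
For a Lipschitz function $\chi\ge0$ on $B$, define
\[
	g_\chi=x_0^2\,g_{\S}+\chi^2d\vartheta^2+|d\mathbf y|^2.
\]
The volume density of this metric is a constant multiple of $(x_0^2+\chi^2)^{1/2}$, and $|\grad f|\ge|\grad_{\mathbf y}f|$.
Given $c>0$, choose $\chi$ so that $(x_0^2+\chi^2)^{1/2}=2x_0e^{c|\mathbf y|}$.
If $f$ vanishes on $\del B$, then
\[
	c\int_B|f|^pe^{c|\mathbf y|}\le\int_B|f|^p\div\Big(e^{c|\mathbf y|}\frac{\mathbf y}{|\mathbf y|}\Big)\le p\int_B|f|^{p-1}|\grad_{\mathbf y}f|\,e^{c|\mathbf y|}.
\]
By H\"older's inequality, $\lambda_{1,p}(g_\chi)\ge(c/p)^p$.
Cutting $\chi$ off near $\del B$ and using Lemma \ref{lsc}, we see that $\lambda_{1,p}(g_\chi)$ can be made arbitrarily large with $\chi$ vanishing near $\del B$.

Fix such a function $\chi$, and for $\epsilon>0$ put
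\[
	\varrho=x_0+\epsilon\,\chi\operatorname{dist}(\vartheta/\epsilon,\mathbb Z).
\]
The Lipschitz embedding $(\mathbf e,\mathbf y)\mapsto(\varrho\,\mathbf e,\mathbf y)$ of $Y$ has boundary $\O$.
It induces the metric $\varrho^2g_{\S}+d\varrho^2+|d\mathbf y|^2$, which converges to $g_\chi$ in $L^\infty$ as $\epsilon\to0$.
Finally, fix a small $\epsilon$ and approximate $\varrho$ by smooth, uniformly Lipschitz functions which equal $x_0$ near $\del Y$ and whose differentials converge almost everywhere.
By Lemma \ref{lsc}, we obtain smooth embedded hypersurfaces with boundary $\O$ and eigenvalue at least $\lambda_{1,p}(g_\chi)-1$.
\end{proof}

\end{document}
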